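\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\textbf{Complete Fermion Mass Hierarchies and Proton Hexality\\
in Minimal MSSM Quivers with Stringy Corrections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many D6-brane stacks an MSSM quiver with right-handed
neutrinos needs if instantons with generic coefficients are to give three
mass scales in every charged sector, a heavy top quark and a small $V_{cb}$,
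while no product of these instantons breaks R-parity. The minimum over all
hypercharge embeddings is six. It is seven if proton hexality is to be an
exact gauge symmetry. We give quivers attaining both bounds, and homology
classes for the second that cancel tadpoles and make hexality exact. Both
quivers have $m_d/m_s\sim m_\mu/m_b$, $|V_{cb}|\sim m_s/m_b$ and large lepton
mixing. Their leading powers of one small parameter match the nine charged
fermion masses within a factor of about $2.3$. For a TeV $\mu$-term, exact
hexality bounds the string scale by about $10^{9}$ GeV for any number of
stacks.

\medskip
\noindent\textbf{Keywords}: Type IIA orientifolds, D-brane instantons, Yukawa
couplings, discrete gauge symmetries.
\end{abstract}

\section{Introduction}

Intersecting D6-branes provide the gauge group and the chiral matter of the
MSSM together with several massive U(1) symmetries. These symmetries forbid
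many couplings in perturbation theory. Euclidean D2-branes, or
E2-instantons, can restore the missing couplings with exponentially small
coefficients \cite{BCW,IU}. The charges involved depend only on the quiver,
so one can look for an explanation of the fermion masses before choosing a
compactification.

This programme has been pursued with up to five stacks \cite{IR,CHR1}.
Anastasopoulos, Kiritsis and Lionetto placed different families at different
intersections and obtained three mass scales and realistic quark mixing,
without imposing R-parity \cite{AKL}. Cveti\v{c}, Halverson and Richter
tested the required instantons one at a time for dangerous operators. They
found a five-stack quiver with three scales in each charged sector, in which
proton decay is suppressed but not forbidden \cite{CHR2,CHR3}. Belhaj,
Benhamza, Ennadifi, Nassiri and Saidi studied a
$\mathrm{U(3)\times Sp(1)\times U(1)^2}$ quiver \cite{BBENS}. It separates
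$u,d,s$ from $c,t,b$, and its neutrino masses require a string scale
$M_s\lesssim10^{14}$ GeV, as in \cite{CHLR}. The other hierarchies are left to
the coefficients, and the instanton giving the up quark its mass breaks
R-parity. Discrete gauge symmetries protect against all instantons at once
\cite{BISU}, but a search through four-stack quivers found proton hexality to
be rare \cite{ACRV}.

In this paper we obtain the full mass hierarchy and the protection together,
and we prove how many stacks this costs. We construct a six-stack quiver in
which all products of the required instantons conserve R-parity and baryon
number, and a seven-stack quiver which admits exact proton hexality. To our
knowledge, the latter is the first MSSM quiver combining this symmetry with
three mass scales in all charged sectors and a small $V_{cb}$. We then show
that neither result is possible with fewer stacks. The proof is analytic and
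covers any number of U(1) stacks and any hypercharge embedding. It also shows
that hexality fixes the quark and Higgs sector uniquely, which leads to a bound
on $M_s$ five orders of magnitude below the neutrino bound. As in the quiver
studies just cited, the existence of the rigid instanton cycles and the values
of their volumes are inputs.

Section 2 presents the two quivers and the discrete symmetry. Section 3 derives
the instanton corrections, proves minimality and estimates the scales.
Section 4 contains our conclusions.

\section{Quiver models}

\subsection{Consistency conditions}

We consider a colour stack $a$ with group U(3), a weak stack $b$ with group
U(2) or Sp(1), and any number of U(1) stacks. The matter charged under them
consists of three families $q,\bar u,\bar d,l,\bar e$, one pair $H_u,H_d$, and
any number of right-handed neutrinos $\bar\nu$. We write the U(1) charges of a
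field or operator $O$ as a vector $[O]=\sum_xQ_x(O)\,\bx$. Thus a
bifundamental $(a,\bar b)$ has charge $\ba-\bb$. An Sp(1) stack contributes no
component.

Stack $x$ has $N_x$ branes on a cycle $\pi_x$ with image $\pi_x^*$. The net
numbers of fields $(x,\bar y)$ and $(x,y)$ are $I_{xy}=\pi_x\circ\pi_y$ and
$I_{xy^*}=\pi_x\circ\pi_y^*$. Those of antisymmetric and symmetric tensors are
$n^{A,S}_x=\frac12(\pi_x\circ\pi_x^*\pm\pi_x\circ\pi_{O6})$. Tadpole
cancellation and the masslessness of $Y=\sum_x\kappa_xQ_x$ require
\begin{equation}
\sum_xN_x(\pi_x+\pi_x^*)=4\pi_{O6},\qquad
\sum_x\kappa_xN_x(\pi_x-\pi_x^*)=0 .\label{hom}
\end{equation}
Intersecting with $\pi_x$ gives the standard conditions \cite{CHR1,CHR3} at
each unitary stack,
\begin{align}
\sum_{y\neq x}N_y(I_{xy}+I_{xy^*})+(N_x-4)n^A_x+(N_x+4)n^S_x&=0,\label{tad}\\
\sum_{y\neq x}\kappa_yN_y(I_{xy}-I_{xy^*})-\kappa_xN_x(n^A_x+n^S_x)&=0 .
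\label{hyp}
\end{align}
We impose them on all quivers. For $N_x=1$ the integer $n^A_x$ counts no field
and is defined by (\ref{tad}).

The Madrid embedding has $\kappa_a=\frac16$, $\kappa_b=0$ and
$\kappa_x=\frac12$ at every U(1) stack. Eliminating $n_x^A$ at such a stack
gives
\[
\sum_{y\ne x}N_y\left[(1+6\kappa_y)I_{xy^*}+(1-6\kappa_y)I_{xy}\right]+8n^S_x=0 .
\]
Per unit of $Q_x$, a field $\bar u$, a field $\bar d$, a colourless doublet, a
field $\bar e$ and a field $\bar\nu$ contribute $6,0,2,4$ and $-2$. Therefore
\begin{equation}
3Q_x(\bar u)+Q_x(l)+Q_x(H_u)+Q_x(H_d)+2Q_x(\bar e)=Q_x(\bar\nu),\label{sum}
\end{equation}
where each charge is summed over families. Conversely, (\ref{sum}) implies that
(\ref{tad}) and (\ref{hyp}) give the same value of $n^A_x$, and this is an
integer by (\ref{hyp}).

\subsection{Six-stack and seven-stack spectra}

Our models use the Madrid embedding. Quiver I has gauge group
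\[
\mathrm{U(3)}_a\times\mathrm{U(2)}_b\times\mathrm{U(1)}_{c_1}\times
\mathrm{U(1)}_{c_2}\times\mathrm{U(1)}_{c_3}\times\mathrm{U(1)}_{d_1},
\]
and quiver II has one more factor $\mathrm{U(1)}_{d_2}$. Table 1 lists the
spectra.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Field & Quiver I & Quiver II\\ \hline
$q_{1,2}$ & $\ba-\bb$ & $\ba-\bb$\\
$q_3$ & $\ba+\bb$ & $\ba+\bb$\\ \hline
$\bar u_1$ & $-\ba-\bc_3$ & $-\ba-\bc_3$\\
$\bar u_2$ & $-\ba-\bc_2$ & $-\ba-\bc_1$\\
$\bar u_3$ & $-\ba-\bc_1$ & $-\ba-\bc_1$\\ \hline
$\bar d_1$ & $-\ba+\bc_1$ & $-\ba+\bc_1$\\
$\bar d_{2,3}$ & $-\ba+\bc_3$ & $-\ba+\bc_3$\\ \hline
$H_u$ & $-\bb+\bc_1$ & $-\bb+\bc_1$\\
$H_d$ & $\bb-\bc_2$ & $\bb-\bc_2$\\ \hline
$l_{1,2,3}$ & $\bb-\bd_1$ & $\bb-\bd_1$\\ \hline
$\bar e_1$ & $\bc_2+\bd_1$ & $\bc_2+\bd_2$\\
$\bar e_2$ & $\bc_1+\bd_1$ & $\bc_1+\bd_1$\\
$\bar e_3$ & $\bc_3+\bd_1$ & $\bc_1+\bd_2$\\ \hline
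$\bar\nu$ & $2\times(\bd_1-\bc_2),\ \ \bd_1-\bc_3$ &
$\bd_2-\bc_1,\ \ 3\times(\bd_2-\bc_3),\ \ \bc_2-\bd_1$\\ \hline
\end{tabular}
\caption{The two spectra. All fields are bifundamentals, and $n\times$ denotes
a multiplicity.}
\end{table}

At $a$, conditions (\ref{tad}) and (\ref{hyp}) read $6-3-3=0$ and
$\frac12(3-3)=0$. At $b$ they read $-3-1+1+3=0$ and
$-\frac32-\frac12+\frac12+\frac32=0$. At the U(1) stacks, in the order
$c_1,c_2,c_3,d_1,d_2$, both sides of (\ref{sum}) equal $(0,-2,-1,3)$ for
quiver I and $(-1,1,-3,-1,4)$ for quiver II. Both quivers are thus consistent.
In each, the only neutral renormalizable superpotential terms couple $q_3H_u$
to the fields $\bar u$ ending on $c_1$. Only the top quark is massive in
perturbation theory.

\subsection{Proton hexality}

An instanton, together with its image if necessary, wraps an
orientifold-invariant class $\Sigma$. It can absorb the charge
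\begin{equation}
\gamma(\Sigma)=\sum_xN_xk_x\,\bx,\qquad k_x=\pi_x\circ\Sigma .
\end{equation}
An element $g\in\prod_x\mathrm{U(1)}_x$ acts on a charge $\sum n_x\bx$ by the
phase $\prod g_x^{n_x}$. It is an unbroken gauge symmetry when it acts
trivially on every $\gamma(\Sigma)$ \cite{BISU}.

Up to hypercharge, proton hexality \cite{IRoss,DLT} is generated by two
transformations. Baryon triality $g^{(3)}$ multiplies $q$ by $e^{2\pi i/9}$ and
$\bar u,\bar d$ by $e^{-2\pi i/9}$, and fixes the other fields. Matter parity
$g^{(2)}$ changes the sign of all quark and lepton superfields. We call
hexality \emph{exact} if both are unbroken gauge symmetries. Baryon number is
then conserved modulo three, so the proton is stable, and R-parity is
conserved.

In quiver II we can take $g^{(3)}=e^{2\pi iQ_a/9}$ and
$g^{(2)}=(-1)^{Q_a+Q_{d_1}+Q_{d_2}}$. These two elements and hypercharge are
unbroken precisely when every vector $k$ lies in the rank six lattice
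\begin{equation}
\Gamma=\Big\{k\in\mathbb Z^7:\ \sum_{x\neq b}k_x=0,\quad k_a\in3\mathbb Z,\quad
k_a+k_{d_1}+k_{d_2}\in2\mathbb Z\Big\}.
\end{equation}
This is a real restriction on the spectrum, because the classes
$\pi_y+\pi_y^*$ always exist \cite{ACRV}. The next result solves it together
with the full homological equations.

\begin{proposition}
There is a unimodular symplectic lattice with an anti-symplectic involution,
containing classes $\pi_x$ and an invariant class $\pi_{O6}$, such that
(\ref{hom}) holds, the spectrum is that of quiver II, and the vectors $k$ of
the invariant classes form exactly $\Gamma$. For these classes hexality is
exact and hypercharge is the only massless U(1).
\end{proposition}

\begin{proof}
Table 1 and (\ref{tad}) prescribe $K_{xy}=\pi_x\circ(\pi_y+\pi_y^*)$. In the
order $a,b,c_1,c_2,c_3,d_1,d_2$,
\[
K=\begin{pmatrix}
0&3&-3&0&-3&0&0\\
-1&0&-1&1&0&3&0\\
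-1&1&0&0&0&1&0\\
0&-1&0&0&0&1&1\\
1&0&0&0&0&0&-3\\
0&-3&1&-1&0&-2&0\\
0&0&2&1&3&0&2
\end{pmatrix}.
\]
Its columns $\sigma_y$ lie in $\Gamma$, as does $o=(0,0,0,0,0,-2,2)$. They obey
\begin{equation}
\sum_yN_y\sigma_y=4o,\qquad
\sigma_a+\sigma_{d_1}+\sigma_{d_2}=2\,(0,1,0,1,-1,-1,1)\in2\Gamma .\label{rel}
\end{equation}

Let $f_x\in\Gamma^*$ be the functional $k\mapsto k_x$. The image of $\Gamma$ in
$(\mathbb Z/2)^7$ contains the five independent reductions of $\bb$,
$\bc_1-\bc_2$, $\bc_2-\bc_3$, $\bd_1-\bd_2$ and $3\ba-3\bd_1$. Hence the
relations among the $f_x$ modulo $2\Gamma^*$ are generated by
$\sum_{x\neq b}f_x=0$ and $f_a+f_{d_1}+f_{d_2}=0$. By (\ref{rel}), the
$\sigma_x$ satisfy both relations modulo $2\Gamma$. So $Tf_x=\sigma_x$ defines
a linear map from a hyperplane of $\Gamma^*/2\Gamma^*$ to $\Gamma/2\Gamma$. It
is symmetric, $f(Tf')=f'(Tf)$, because $K$ is symmetric modulo two. Choose $e$
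outside the hyperplane. Setting $e(Te)=0$, and $f(Te)=e(Tf)$ for $f$ in the
hyperplane, extends $T$ symmetrically to the whole space.

Now define
\[
H=\{(u,f)\in\tfrac12\Gamma\oplus\Gamma^*:\ 2u\equiv Tf \bmod 2\Gamma\},
\]
with $(u,f)\circ(u',f')=f(u')-f'(u)$ and $(u,f)^*=(u,-f)$. The pairing is
integral because $T$ is symmetric. The invariant sublattice is
$\Gamma\oplus0$. It is isotropic and is perfectly paired with the quotient
$\Gamma^*$, so $H$ is unimodular.

Put $\pi_x=(\sigma_x/2,f_x)$ and $\pi_{O6}=(o,0)$. Then
$I_{xy}=\frac12(K_{xy}-K_{yx})$, $I_{xy^*}=\frac12(K_{xy}+K_{yx})$, $n^S_x=0$
and $n^A_x=K_{xx}$, which is the required spectrum. Equations (\ref{hom})
follow from (\ref{rel}) and $\sum_{x\ne b}f_x=0$. Finally
$\pi_x\circ(k,0)=k_x$, and the only real linear relation among the $k_x$ is the
hypercharge relation.
\end{proof}

The number $\sum_xN_xk_x$ is even on $\Gamma$, so the probe-brane K-theory
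condition holds too. One may also add to $H$ symplectic pairs
$(\alpha,\beta)$, with $\alpha$ even and $\beta$ odd, one for each stack and
each instanton. Shift $\pi_x$ by $2\alpha_x$, $\pi_{O6}$ by
$\sum_xN_x\alpha_x$, and each instanton class by its own $\alpha$. No
intersection number changes, and the classes $\pi_x+\pi_x^*$ and those of the
instantons become linearly independent. Homology then imposes no relation among
their volumes.

\section{Stringy corrections and mass hierarchies}

\subsection{Instanton corrections}

Consider finitely many instantons $E$, absorbing charges $\gamma_E$, with
suppression factors $|e^{-S_E}|=\ep^{s_E}$, where $s_E>0$ and $\ep\ll1$. Define
\begin{equation}
w(\gamma)=\min\Big\{\sum_En_Es_E:\ \sum_En_E\gamma_E=\gamma,\
n_E\in\mathbb Z_{\geq0}\Big\},\qquad \Lambda=\sum_E\mathbb Z\gamma_E ,
\end{equation}
with $w=\infty$ if there is no solution. Then $w(\gamma)=0$ only for
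$\gamma=0$, and
\begin{equation}
w(\gamma+\gamma')\leq w(\gamma)+w(\gamma').\label{sub}
\end{equation}
An operator whose charge is outside $\Lambda$ is not generated by any product
of these instantons and their anti-instantons, in either the superpotential or
the K\"ahler potential.

We use the power counting of Froggatt--Nielsen models \cite{FN,LNS}. In string
units, a superpotential operator $O$ has coefficient $c_O\,\ep^{w([O])}$, where
the $c_O$ are generic numbers of order one. We call $w([O])$ its \emph{order}.
Hierarchies must thus come from the charges. The K\"ahler metric mixes fields
of different charge only by terms that vanish as $\ep\to0$, and we normalize
its limit to unity. The product of the $k$ largest singular values of a Yukawa
matrix has the order of its largest $k\times k$ minor. We write
$w_t,w_c,\dots$ for the orders of the singular values and
$w_H=w([H_uH_d])$, so that $\mu\sim\ep^{w_H}M_s$.

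For our quivers we take the rigid O(1) instantons of Table 2, where
\[
\bp=\bc_3-\bc_2,\qquad \br=\bc_1-\bc_3,\qquad \bt=\bd_2-\bd_1 .
\]
All have $Q_a=0$ and even $Q_d\equiv\sum_iQ_{d_i}$. In both quivers their
products therefore conserve baryon number and R-parity. In quiver II their
intersection vectors lie in $\Gamma$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|cc|cc|}
\hline
 & & \multicolumn{2}{c|}{Quiver I} & \multicolumn{2}{c|}{Quiver II}\\
$E$ & Coupling & $\gamma_E$ & $s_E$ & $\gamma_E$ & $s_E$\\ \hline
$E_b$ & $q_3H_d\bar d_{2,3}$ & $2\bb+\bp$ & 2 & $2\bb+\bp$ & 2\\
$E_\tau$ & $lH_d\bar e_3$ & \multicolumn{2}{c|}{$E_\tau=E_b$} &
$2\bb+\bp+\br+\bt$ & 2\\
$E_s$ & $q_{1,2}H_d\bar d_{2,3}$ & $\bp$ & 4 & $\bp$ & 4\\
$E_\mu$ & $lH_d\bar e_2,\ q_3H_d\bar d_1$ & $2\bb+\bp+\br$ & 4 &
$2\bb+\bp+\br$ & 4\\
$E_c$ & $q_{1,2}H_u\bar u_2$ & $\bp+\br-2\bb$ & 4 & $-2\bb$ & 4\\
$E_u$ & $q_{1,2}H_u\bar u_1$ & $\br-2\bb$ & 7 & $\br-2\bb$ & 7\\
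$E_e$ & $lH_d\bar e_1$ & $2\bb$ & 7 & $2\bb+\bt$ & 7\\
$E_H$ & $H_uH_d$ & $\bp+\br$ & 9 & $\bp+\br$ & 8\\
$E_W$ & $(lH_u)^2$ & $2\bc_1-2\bd_1$ & 8 & $2\bc_1-2\bd_1$ & 9\\
$E_N$ & $\bar\nu\bar\nu$ & $2[\bar\nu]$ & 4 & $2[\bar\nu]$ & 4\\ \hline
\end{tabular}
\caption{The instantons. There is one $E_N$ for each distinct charge
$[\bar\nu]$.}
\end{table}

The listed couplings need only single instantons with the minimal set of
charged zero modes. For example, $E_b$ in quiver I gives
\begin{align*}
&\int d^2\lambda_b\,d\lambda_{c_2}d\lambda_{c_3}\,
\exp\left(-S_{E_b}+\lambda_bH_d\lambda_{c_2}
+\lambda_b\,(y_jq_3\bar d_j+y'_il_i\bar e_3)\,\lambda_{c_3}\right)\\
&\hspace{5cm}\propto e^{-S_{E_b}}H_d\,(y_jq_3\bar d_j+y_i'l_i\bar e_3),
\end{align*}
with $j=2,3$. The other couplings split into disc amplitudes in the same way.
With one bracket per disc, the splittings are as follows.
\begin{itemize}
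\item $E_s$, $E_H$, $E_e$ in I and $E_c$ in II use a single disc.
\item $E_u$, and $E_c$ in I, use $(H_u)(q\bar u)$.
\item $E_\mu$ uses $(H_d)(l\bar e)$ and $(H_d)(q\bar d)$.
\item In II, $E_e$ uses $(l)(H_d\bar e)$ and $E_\tau$ uses $(l)(H_d)(\bar e)$.
\end{itemize}
Whenever two family indices vary they lie on the same disc, so no rank
condition arises. For $E_W$ and $E_N$ the integral is the determinant of a
$2\times2$ matrix of linear forms in at most three variables. Any quadratic
form in these variables can be written in this way.

We next include all multi-instanton terms. The instantons $E_W$ and $E_N$ do
not contribute to the charged Yukawa couplings or to $\mu$, which have $Q_d=0$,
$Q_{c_1}\le1$ and $Q_{d_2}\le1$. Indeed, take a sum with $Q_d=0$ that involves
one of them. In quiver I it must contain $E_W$, and no instanton has
$Q_{c_1}<0$, so it has $Q_{c_1}\geq2$. In quiver II it must contain an $E_N$
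with $Q_{d_2}=2$, and no instanton has $Q_{d_2}<0$, so it has $Q_{d_2}\geq2$.

The remaining instantons have non-negative components along $\bp,\br,\bt$,
while these couplings have components $0$ or $1$. The minima can thus be read
from Table 2. With rows labelled by doublets, the orders are
\begin{equation}
Y_u^{\rm I}:\begin{pmatrix}7&4&\infty\\7&4&\infty\\14&9&0\end{pmatrix},\quad
Y_u^{\rm II}:\begin{pmatrix}7&4&4\\7&4&4\\ \infty&0&0\end{pmatrix},\quad
Y_d:\begin{pmatrix}w_H&4&4\\w_H&4&4\\4&2&2\end{pmatrix},\quad
Y_e:\begin{pmatrix}7&4&2\\7&4&2\\7&4&2\end{pmatrix}.
\end{equation}
Here $w_H=9$ in I, reached also by $E_b+E_u$, and $w_H=8$ in II, reached also
by $E_\mu+E_c$. The largest minors of sizes $1,2,3$ have orders $0,4,11$ for
$Y_u$, orders $2,6,12$ for $Y_d$, and orders $2,6,13$ for $Y_e$. In both
quivers, therefore,
\begin{equation}
(y_t,y_c,y_u)\sim(1,\ep^4,\ep^7),\quad
(y_b,y_s,y_d)\sim(\ep^2,\ep^4,\ep^6),\quad
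(y_\tau,y_\mu,y_e)\sim(\ep^2,\ep^4,\ep^7).\label{masses}
\end{equation}

The up sector and the K\"ahler metric mix $q_3$ with $q_{1,2}$ only at
$O(\ep^4)$. Rotate $q_{1,2}$ so that the leading charm coupling involves $q_2$
alone, and rotate $\bar d_{2,3}$ so that $(Y_d)_{32}=0$. Write
$(Y_d)_{33}=h\ep^2$, $(Y_d)_{31}=h'\ep^4$, and $(Y_d)_{ij}=P_{ij}\ep^4$ for
$i=1,2$ and $j=2,3$. With $\rho^2=|P_{12}|^2+|P_{22}|^2$, to leading order
\begin{equation}
\begin{gathered}
y_b=|h|\ep^2,\qquad y_s=\rho\,\ep^4,\qquad y_d=|h'V_{td}|\,\ep^4,\\
|V_{us}|=\frac{|P_{12}|}{\rho},\quad
|V_{ub}|=\frac{|P_{13}|}{|h|}\ep^2,\quad
|V_{cb}|=\frac{|P_{23}|}{|h|}\ep^2,\quad
|V_{td}|=\frac{|\det P|}{\rho|h|}\ep^2 .
\end{gathered}\label{ckm}
\end{equation}
The CP phase is set by $\arg(P_{12}P_{23}/P_{13}P_{22})$ and is unsuppressed.
Neither $m_d$ nor $V_{cb}$ has an instanton of its own. They are fixed by
$E_b,E_s,E_\mu$ through
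\begin{equation}
m_d/m_s\sim m_\mu/m_b,\qquad |V_{cb}|\sim m_s/m_b .\label{pred}
\end{equation}
Quiver I also gives $m_b\sim m_\tau$, since one instanton generates both.

For the neutrinos, in the order of Table 1, the Dirac couplings have orders
$9,14$ in I and $11,14,12$ in II. The Majorana matrix has diagonal blocks of
order $4$ and no entry of lower order. The seesaw contribution to $(lH_u)^2$
thus has order at least $14$, and $E_W$ dominates. Since the three $l_i$ have
equal charges, the light neutrino matrix is $\ep^{s_W}v_u^2/M_s$ times a generic
symmetric matrix. This is neutrino anarchy \cite{HMW}, with mixing angles of
order one.

\subsection{Minimal number of stacks}

We return to the general quivers of section 2.1, with any hypercharge embedding
and any set of instantons. Calling a singlet $\bar\nu$ a right-handed neutrino
means that $[l_iH_u\bar\nu]\in\Lambda$ for some $i$. We say that a quiver with
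its instantons is \emph{complete} if the following hold for a non-empty open
set of coefficients.
\begin{enumerate}
\item[(C1)] In each charged sector the three masses are nonzero and have three
different orders. Moreover $w_t=0$ and $w_H<\infty$.
\item[(C2)] The CKM matrix has no zero entry, and $|V_{tb}|\to1$ as $\ep\to0$.
\item[(C3)] No operator $lH_u$, $ll\bar e$, $ql\bar d$ or
$\bar u\bar d\bar d$ has its charge in $\Lambda$.
\end{enumerate}
Section 3.1 shows that quivers I and II are complete.

\begin{theorem}
A complete quiver has at least six stacks. If hexality is exact it has at least
seven, and its quarks and Higgs fields have the charges of quiver II. In the
Madrid embedding, it has at least three right-handed neutrinos, and at least
five if hexality is exact. Quivers I and II attain all these bounds.
\end{theorem}

We first locate the fields. Suppose $\kappa_a=\frac16$ and $\kappa_b=0$, and
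replace each stack with $\kappa_x=-\frac12$ by its image. Hypercharge then
allows only
\[
[\bar u]=-\ba-\bx,\qquad [\bar d]=-\ba+\bx\ \text{ or }\ 2\ba,\qquad
[H_u]=\pm\bb+\bx,\qquad [l],[H_d]=\pm\bb-\bx,
\]
with $\kappa_x=\frac12$. Let $c_1$ be the U(1) stack on which $H_u$ ends. Call
$x$ a \emph{$c$-stack} if $\kappa_x=\frac12$ and $\bx-\bc_1\in\Lambda$. For a
$c$-stack $c_j$, let $n^u_j,n^d_j,n^e_j$ count the fields
$\bar u,\bar d,\bar e$ ending on it, and put $n^\nu_j=-Q_{c_j}(\bar\nu)$.

\begin{lemma}
Let $\kappa_a=\frac16$ and $\kappa_b=0$, and let either the weak group be Sp(1)
or $2\bb\in\Lambda$. Assume that all charged fermions are massive, that
$w_H<\infty$, and that no $[lH_u]$ is in $\Lambda$. Then $H_d$ and all $\bar u$
end on $c$-stacks, and no $l$ does. No $\bar e$ or $\bar\nu$ has both ends on
$c$-stacks, and no $\bar\nu$ has both ends on $b$. In the Madrid embedding,
with $H_d$ ending on $c_h$,
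\begin{equation}
n^\nu_j=3n^u_j-2n^e_j-\delta_{j1}+\delta_{jh},\qquad
\sum_jn^\nu_j=9-2\sum_jn^e_j\geq3 ,\label{nu}
\end{equation}
and there are at least $\sum_j|n_j^\nu|\geq3$ right-handed neutrinos.
\end{lemma}

\begin{proof}
Up to multiples of $2\bb$, each of $qH_u\bar u$, $H_uH_d$ and $lH_u$ has charge
$\bc_1-\bx$, where $x$ is the U(1) stack of $\bar u$, $H_d$ or $l$. This proves
the first claim. If $\bar e$ had both ends on $c$-stacks, then
$[l_iH_d\bar e]\equiv[l_iH_u]$ modulo $\Lambda$ for all $i$, and $\bar e$ would
be massless. If $\bar\nu$ had both ends on $c$-stacks or both on $b$, its
charge would lie in $\Lambda$, and so would some $[l_iH_u]$. The first equation
of (\ref{nu}) is now (\ref{sum}) at $c_j$. The rest follows because each
$\bar e$ and each $\bar\nu$ is counted at most once.
\end{proof}

\begin{proof}[Proof of Theorem 1]
\emph{Step 1: quark doublets.} By (C1), the matrix of leading entries of $Y_u$
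has rank one, and so does that of $Y_d$. Each defines a line in the flavour
space of the $q_i$. By (C2) the two lines coincide. Multiply $Y_d$ alone by a
matrix close to the identity which mixes doublets of equal charge. This
preserves all orders and keeps the coefficients in the open set. The common
line must therefore be invariant under all such matrices.

This is impossible if the three charges are equal. Only the charges
$\ba\pm\bb$ are available, as noted in \cite{AKL}. So the weak group is U(2)
and both charges occur, which forces $\kappa_a=\frac16$ and $\kappa_b=0$.
Exchanging $b$ with its image if necessary, we have $[q_{1,2}]=\ba-\bb$ and
$[q_3]=\ba+\bb$. The only invariant line is that of $q_3$. Hence all leading
entries of $Y_u$ and $Y_d$ lie in the third row.

If $2\bb$ were not in $\Lambda$, neither $Y_uY_u^\dagger$, $Y_dY_d^\dagger$ nor
the K\"ahler metric would connect $q_3$ with $q_{1,2}$. The CKM matrix would
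then have zeros. So $2\bb\in\Lambda$, and Lemma 1 applies. Since $w_t=0$, we
have $[H_u]=-\bb+\bc_1$, and some $\bar u$ ends on $c_1$.

\emph{Step 2: the other doublets.} By Lemma 1 there is no tensor of
$\mathrm{U(2)}_b$. Condition (\ref{tad}) at $b$ becomes
\[
3(1-1-1)-1+Q_b(H_d)+\sum_{i=1}^3Q_b(l_i)=0 .
\]
Each of the last four charges is $\pm1$, so all four equal $+1$.

\emph{Step 3: six stacks.} Every $\bar d$ is massive, so
$[\bar d]\equiv-\ba+\bc_1$ modulo $\Lambda$. It follows that
$[\bar u\bar d\bar d]\equiv-3\ba+\bc_1$. A field $\bar d$ of charge $2\ba$
would put this vector in $\Lambda$, against (C3). Thus all $\bar d$ end on
$c$-stacks.

None of them ends on $c_h$. Otherwise, by Step 2, $q_1H_d\bar d$ would be
neutral and would be a leading entry outside the third row. Nor do all three
end on one stack, since each row of $Y_d$ would then have a uniform order,
giving $w_s=w_d$. There are therefore at least three $c$-stacks. The lepton
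doublets need a further U(1) stack. With $a$ and $b$ this makes six.

Suppose there are exactly six, and call the last stack $d_1$. The embedding is
then the Madrid one, and all $l_i$ have charge $\bb-\bd_1$. A field $\bar e$ of
charge $2\bd_1$ would have $[lH_d\bar e]\equiv-[lH_u]$ and be massless. So every
$\bar e$ joins $d_1$ to a $c$-stack. Each column of $Y_e$ has a uniform order,
and these are the orders of the masses. By (C1) the three charges $[\bar e]$
differ, that is,
\begin{equation}
n^e_1=n^e_2=n^e_3=1\qquad\text{for six stacks.}\label{six}
\end{equation}

\emph{Step 4: conditions from hexality.} Let $g$ be $g^{(3)}$ or $g^{(2)}$. It
acts equally on $q_1$ and $q_3$, so $g_b=\pm1$. The element equal to $-1$ in
every factor acts trivially on all fields. By (\ref{tad}) modulo two, it also
acts trivially on $\gamma_j=\gamma(\pi_{c_j}+\pi_{c_j}^*)$. We may thus take
$g_b=1$. Invariance of $H_u$ and of $\Lambda$ then gives $g_{c_j}=1$ for all
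$c$-stacks.

For $x\neq c_j$, the component of $\gamma_j$ along $\bx$ is $N_x$ times the
total $Q_x$ of the multiplets joining $x$ to $c_j$. We have
$g^{(3)}_a=e^{2\pi i/9}$ and $g^{(2)}_a=-1$. At the other end of a lepton
attached to $c_j$ we have $g_x^{(3)}=1$ and $g_x^{(2)}=-1$. Invariance of
$\gamma_j$ therefore requires
\begin{equation}
n^u_j+n^d_j\equiv0\pmod 3,\qquad
n^u_j+n^d_j+n^e_j+n^\nu_j\equiv0\pmod 2 .\label{hex}
\end{equation}

\emph{Step 5: the quark sector.} By (\ref{hex}), the six fields
$\bar u,\bar d$ occupy at most two $c$-stacks. By Step 3 they occupy exactly
two, with $(n^u,n^d)=(2,1)$ and $(1,2)$. One of these is $c_1$. Call the other
$c_3$. The field $H_d$ ends on a third $c$-stack, which we call $c_2$.

Put $U=w(\br-2\bb)$, $X=w(-2\bb)$ and $Z=w(\br)$. A column of $Y_u$ has orders
$(X,X,0)$ if it belongs to $c_1$, and $(U,U,Z)$ if it belongs to $c_3$. By
(\ref{sub}), $U\leq X+Z$. If two columns belonged to $c_3$, the largest minors
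would have orders $0,U,2U$, giving $w_c=w_u$. So two columns belong to $c_1$,
which is the assignment of quiver II. The largest minors then have orders $0$,
$\min(U,X)$ and $U+X$, so
\begin{equation}
\{w_c,w_u\}=\{U,X\}.\label{up}
\end{equation}

\emph{Step 6: seven stacks and five neutrinos.} If there were only six stacks,
(\ref{nu}) and (\ref{six}) would give
$(n^u_3,n^d_3,n^e_3,n^\nu_3)=(1,2,1,1)$. The sum is odd, contradicting
(\ref{hex}). So exact hexality needs seven stacks.

Finally, in the Madrid embedding $n^\nu_2=1-2n^e_2$ is odd. No quark ends on
$c_2$, so (\ref{hex}) makes $n^e_2$ odd, and $n^\nu_2\leq-1$. Together with
$\sum_jn^\nu_j\geq3$ this gives $\sum_j|n^\nu_j|\geq5$.
\end{proof}

\subsection{Instanton correction magnitudes}

Take $\ep=0.2$ and $\cos\beta=\frac14$, so that $v_u\simeq168$ GeV and
$v_d\simeq43.5$ GeV. The Yukawa instantons then have suppression factors
$4\times10^{-2}$, $1.6\times10^{-3}$ and $1.3\times10^{-5}$. Table 3 compares
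the pure powers (\ref{masses}) with the running masses at $M_Z$ \cite{HZ}.
Running between $M_Z$ and $M_s$ is left in the coefficients.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccc|ccccc|}
\hline
 & \multicolumn{4}{c|}{GeV} & \multicolumn{5}{c|}{MeV}\\
 & $t$ & $c$ & $b$ & $\tau$ & $u$ & $s$ & $d$ & $\mu$ & $e$\\ \hline
$\ep^wv_{u,d}$ & 168 & 0.27 & 1.74 & 1.74 & 2.2 & 70 & 2.8 & 70 & 0.56\\
Data & 168 & 0.62 & 2.84 & 1.73 & 1.2 & 53 & 2.7 & 102 & 0.48\\ \hline
\end{tabular}
\caption{Leading powers and measured masses.}
\end{table}

The orders $s_E$ were chosen to fit these values, but (\ref{pred}) is a test.
Its first relation compares $0.050$ with $0.036$, and its second compares
$0.042$ with $0.019$. In (\ref{ckm}), the measured down-type masses and CKM
matrix correspond to
\[
|h|\simeq1.6,\quad |h'|\simeq4.5,\quad |P_{12}|\simeq0.17,\quad
|P_{22}|\simeq0.74,\quad |P_{13}|\simeq0.15,\quad |P_{23}|\simeq1.7 .
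\]
The Cabibbo angle is thus a ratio of coefficients. No complete quiver can make
it a power of $\ep$, because the rotations of $q_{1,2}$ used in Step 1 change it
by a finite amount.

For $\mu\simeq1$ TeV, the string scale $\mu/\ep^{w_H}$ is $2\times10^9$ GeV in
quiver I and $4\times10^8$ GeV in quiver II. Both give
$m_\nu\sim\ep^{17}v_u^2/\mu\simeq0.04$ eV. We now show that no other choice of
instantons can raise these scales parametrically.

\begin{theorem}
Consider a complete quiver with $w_H>w_d$.
\begin{enumerate}
\item[(a)] If it has six stacks and three right-handed neutrinos, its spectrum
is that of quiver I and $w_H\leq w_u+w_b$. Moreover $m_b\sim m_\ell$ and
$m_d/m_s\sim m_{\ell'}/m_\ell$ for two of the charged leptons $\ell,\ell'$.
\item[(b)] If hexality is exact, then $w_H\leq w_d+w_c+w_b-w_s$, whatever the
number of stacks.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the fact that the smallest singular value of $Y$ is at most $|Yv|$ for
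any vector with $|v|\geq1$.

In case (a), Lemma 1 forces all $n^\nu_j\geq0$. Equations (\ref{nu}) and
(\ref{six}) then give $n^u_j\geq1$, so $n^u_j=1$ for each $j$. Since $w_H>0$,
the field $H_d$ does not end on $c_1$. Call its stack $c_2$. Then
$n^\nu=(0,2,1)$, and the $\bar d$ occupy $c_1$ and $c_3$. Suppose two of them
end on $c_1$. The first two entries of their columns have the charge of
$H_uH_d$, and a combination of these columns has vanishing third entry. This
gives $w_d\geq w_H$, which is excluded. The spectrum is therefore that of
quiver I.

In both cases the orders of $Y_d$ are now
\[
\begin{pmatrix}w_H&C&C\\w_H&C&C\\B&A&A\end{pmatrix},\qquad
A=w(2\bb+\bp),\quad B=w(2\bb+\bp+\br),\quad C=w(\bp).
\]
Combining the last two columns gives $w_d\geq C$, so $w_H>C$. By Step 1,
$\min(A,B)<C$. The minors then yield
\[
w_b=\min(A,B),\qquad w_s=C,\qquad w_d=\min(B+C,\,A+w_H)-w_b .
\]
If $B\leq A$ we would have $w_d=w_s$. So $A<B$, and $w_d<w_H$ leaves
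\[
A=w_b,\qquad B=w_b+w_d-w_s .
\]
In case (a), $A$ and $B$ are also the orders of two columns of $Y_e$. This
proves the mass relations.

With $U,X,Z$ as in Step 5, inequality (\ref{sub}) gives
\[
w_H\leq A+U,\qquad w_H\leq B+X .
\]
From the column of $Y_u$ belonging to $c_3$, subtract the multiple of a $c_1$
column that cancels its third entry. The remainder has order at least
$\min(U,X+Z)=U$. Hence $w_u\geq U$ and $w_H\leq w_b+w_u$, proving (a). In case
(b) we use (\ref{up}). If $X=w_c$, the claim is $w_H\leq B+X$. If $U=w_c$, then
$w_H\leq w_b+w_c$, which is stronger.
\end{proof}

Table 2 saturates both inequalities, with $9=7+2$ and $8=6+4+2-4$. Including
the alternative $w_H\leq w_d$, we obtain
\begin{equation}
\text{(a)}\quad M_s\lesssim\frac{\mu}{\min(y_d,\ y_uy_b)},\qquad
\text{(b)}\quad M_s\lesssim\frac{\mu}{y_d\,\min(1,\ y_cy_b/y_s)} .\label{bound}
\end{equation}
The masses of Table 3 give $y_uy_b\simeq2\times10^{-7}/\sin2\beta$ and
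$y_dy_cy_b/y_s\simeq6\times10^{-6}/\sin2\beta$. For a TeV $\mu$-term, and
allowing for coefficients of order one, the bounds are about $10^{10}$ GeV and
$10^{9}$ GeV.

It was observed in \cite{AKL,CHLR} that $M_s$ must be low when a Yukawa
instanton happens to generate $\mu$ as well. Theorem 2 shows that in these two
classes a link of this kind is unavoidable, at the latest through the product
of two Yukawa factors. The bounds rest on the generic coefficients of
section 3.1. A geometry in which that allowed product vanished could evade
them.

\section{Conclusions and Discussions}

We have shown that six stacks are necessary and sufficient for complete
hierarchies with R-parity preserved by all products of the required
instantons. Seven are necessary and sufficient, at the level of homology, for
exact proton hexality. The main constraint is the U(2) tadpole condition. Once
the top quark is heavy and $V_{cb}$ is small, it fixes the $\mathrm{U(1)}_b$
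charge of every doublet and keeps the fields $\bar d$ away from the stack of
$H_d$.

These results explain features of earlier models. By Lemma 1, the R-parity
violation found in \cite{BBENS} cannot be removed by adding stacks. In any
Sp(1) Madrid quiver with massive charged fermions, a $\mu$-term and fewer than
three right-handed neutrinos, some $[lH_u]$ lies in $\Lambda$. In the
five-stack quiver of \cite{CHR2,CHR3}, in the notation of \cite{CHR3}, the
up-type masses put $2\bb$ and $\bc-\bd$ in $\Lambda$. The second vector is the
charge of $lH_u$. R-parity violation may be small in that model, but no
symmetry excludes it.

Our two quivers differ in their protection against instantons outside Table 2.
In quiver I, the classes $\pi_{c_j}+\pi_{c_j}^*$ carry
$(Q_a,Q_d)=(-6,1)$, $(-3,3)$ and $(-9,2)$. None of these matches a
renormalizable R-parity violating coupling or a dimension five proton decay
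operator, but they do break hexality. In quiver II, with the classes of
Proposition 1, no instanton can break it.

The lower bounds assume that the only charged singlets are right-handed
neutrinos and that coefficients are generic. Further singlets, or the rank one
amplitudes used in \cite{CHR2}, fall outside these hypotheses. We have not
constructed a compact Calabi--Yau orientifold. The remaining problem is to
realize the classes of section 2.3 by special Lagrangian cycles, with rigid
instantons whose volumes are close to those of Table 2.

\begin{thebibliography}{99}
\bibitem{BCW} R.~Blumenhagen, M.~Cveti\v{c} and T.~Weigand, Nucl. Phys. B771
(2007) 113, hep-th/0609191.
\bibitem{IU} L.~E.~Ib\'a\~nez and A.~M.~Uranga, JHEP 03 (2007) 052,
hep-th/0609213.
\bibitem{IR} L.~E.~Ib\'a\~nez and R.~Richter, \emph{Stringy instantons and
Yukawa couplings in MSSM-like orientifold models}, arXiv:0811.1583.
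\bibitem{CHR1} M.~Cveti\v{c}, J.~Halverson and R.~Richter, \emph{Realistic
Yukawa structures from orientifold compactifications}, arXiv:0905.3379.
\bibitem{AKL} P.~Anastasopoulos, E.~Kiritsis and A.~Lionetto, \emph{On mass
hierarchies in orientifold vacua}, arXiv:0905.3044.
\bibitem{CHR2} M.~Cveti\v{c}, J.~Halverson and R.~Richter, \emph{Mass
hierarchies from MSSM orientifold compactifications}, arXiv:0909.4292.
\bibitem{CHR3} M.~Cveti\v{c}, J.~Halverson and R.~Richter, \emph{Mass
hierarchies vs.\ proton decay in MSSM orientifold compactifications},
arXiv:0910.2239.
\bibitem{BBENS} A.~Belhaj, M.~Benhamza, S.~E.~Ennadifi, S.~Nassiri and
E.~H.~Saidi, \emph{On fermion mass hierarchies in MSSM-like quiver models with
stringy corrections}, arXiv:1107.0872.
\bibitem{CHLR} M.~Cveti\v{c}, J.~Halverson, P.~Langacker and R.~Richter,
\emph{The Weinberg operator and a lower string scale in orientifold
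compactifications}, arXiv:1001.3148.
\bibitem{BISU} M.~Berasaluce-Gonz\'alez, L.~E.~Ib\'a\~nez, P.~Soler and
A.~M.~Uranga, \emph{Discrete gauge symmetries in D-brane models},
arXiv:1106.4169.
\bibitem{ACRV} P.~Anastasopoulos, M.~Cveti\v{c}, R.~Richter and
P.~K.~S.~Vaudrevange, \emph{String constraints on discrete symmetries in MSSM
type II quivers}, arXiv:1211.1017.
\bibitem{IRoss} L.~E.~Ib\'a\~nez and G.~G.~Ross, Nucl. Phys. B368 (1992) 3.
\bibitem{DLT} H.~K.~Dreiner, C.~Luhn and M.~Thormeier, Phys. Rev. D73 (2006)
075007, hep-ph/0512163.
\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl. Phys. B147 (1979) 277.
\bibitem{LNS} M.~Leurer, Y.~Nir and N.~Seiberg, Nucl. Phys. B398 (1993) 319.
\bibitem{HMW} L.~J.~Hall, H.~Murayama and N.~Weiner, Phys. Rev. Lett. 84 (2000)
2572.
\bibitem{HZ} G.-y.~Huang and S.~Zhou, \emph{Precise values of running quark and
lepton masses in the standard model}, arXiv:2009.04851.
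\end{thebibliography}

\end{document}
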